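# Gibbs sampling under a Poincaré inequality: a short proof without isoperimetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Deligiannidis and Kantas bounded the conductance, spectral gap and mixing time of Gibbs samplers whose target satisfies an $L^q$-Poincaré inequality and has conditionals that are Hölder continuous in total variation. We give a short, self-contained proof of these bounds. The idea is to approximate an arbitrary bounded function by a Lipschitz function, with both the error and the gradient controlled by one step of the chain. The Poincaré inequality then passes directly from the target to the chain. No isoperimetric inequality, Cheeger inequality or Lovász–Simonovits theorem is used. The resulting bounds are also stronger: for $q\ge2$, the spectral gap and mixing time improve quadratically.

## 1. The result

Let $\pi$ be a probability measure on $\mathbb R^d$, with $d\ge2$. Norms, inner products and variances of functions are taken with respect to $\pi$. Let $P_k$ be the kernel that resamples the $k$th coordinate from $\pi(\cdot\mid x_{-k})$. The systematic-scan sampler, its lazy version and the random-scan sampler are
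$$
P=P_1\cdots P_d,\qquad \widetilde P=\tfrac12(I+P),\qquad R=\tfrac1d(P_1+\dots+P_d).
$$

We make the two assumptions of [1]. For some $q\ge1$, $p,M>0$ and $\beta\in(0,1]$,
$$
p\int|g-\pi(g)|^q\,d\pi\le\int|\nabla g|^q\,d\pi\qquad\text{for all locally Lipschitz } g,\tag{PI}
$$
$$
\|\pi(\cdot\mid x_{-k})-\pi(\cdot\mid y_{-k})\|_{\rm TV}\le M|x_{-k}-y_{-k}|^\beta\qquad\text{for all }k,x,y.\tag{TV}
$$
Where $g$ is not differentiable, $|\nabla g|(x)$ means $\limsup_{y\to x}|g(y)-g(x)|/|y-x|$.

For a $\pi$-invariant kernel $K$, reversible or not, write
$$
\mathcal E_K(f)=\langle f,f-Kf\rangle=\frac12\iint (f(z)-f(x))^2\,K(x,dz)\,\pi(dx).
$$
In particular, $\mathcal E_K(\mathbf 1_S)=\int_S K(x,S^c)\,\pi(dx)$. The conductance and the spectral gap are
$$
\Phi(K)=\inf_{0<\pi(S)\le1/2}\frac{\mathcal E_K(\mathbf 1_S)}{\pi(S)},\qquad
\lambda(K)=\inf_{0<\operatorname{Var}f<\infty}\frac{\mathcal E_K(f)}{\operatorname{Var}f}.
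$$
Fix a starting distribution $\mu\le\Omega\pi$ and an accuracy $\zeta\in(0,1)$. The mixing time $\tau(K)$ is the least $t$ with $\|\mu K^t-\pi\|_{\rm TV}\le\zeta$. Put
$$
\ell=\log\frac{\sqrt\Omega}{\zeta},\qquad \kappa(t)=\min\Big\{1,\ \frac{p}{4^q(Mt)^{q/\beta}}\Big\}.
$$

### Previous results

The main results of Goyal, Deligiannidis and Kantas [1, Theorems 4.7 and 4.8, Corollary 4.9] are the following bounds, up to universal constants. Here $N=\lceil 2d\log d\rceil$ and $N'=3d\log d$.

| $K$ | $\Phi(K)\gtrsim$ | $\lambda(K)\gtrsim$ | $\tau(K)\lesssim$ |
|---|---|---|---|
| $\widetilde P$ | $\kappa(d)$ | not stated | $\ell/\kappa(d)^2$ |
| $R^N$ | $\kappa(N)$ | $\kappa(N)^2$ | $\ell/\kappa(N)^2$ |
| $R$ | $\kappa(N')/N'$ | $\kappa(N')^2/N'$ | $N'\ell/\kappa(N')^2$ |

Their proof derives a three-set isoperimetric inequality from (PI). It constructs one coupling for $P$ and a second, with a coupon-collector estimate, for $R^N$. A partition argument adapted from [2] then bounds the conductance. The remaining conclusions use Cheeger's inequality [3], the Lovász–Simonovits theorem [4] and a variant of it [5], and a comparison of a kernel with its powers [6].

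Two later papers are relevant. Liu and Tong [7] apply the same isoperimetric method to Metropolis chains. They conjecture that the poor scaling of the gap it gives for $q=2$ is an artifact of the method. Kwon [8] shows that the operator-norm gap of $R$ is at least $1/(2d)$ times that of $P$, and notes that this follows from the quantum union bound [9, 10]. Such a comparison can replace the second coupling, but it leaves the analysis of $P$ untouched. I know of no proof of the bounds above that avoids the isoperimetric method.

### What is new

**Theorem.** *Assume (PI) and (TV). Put $\kappa=\kappa(d)$ and $\alpha=\max\{1,2/q\}$. Let either $K=\widetilde P$ and $m=1$, or $K=R^n$ for an integer $n\ge1$ and $m=\max\{1,d/n\}$. Then*
$$
\Phi(K)\ge\frac{\kappa}{32\,m},\qquad
\lambda(K)\ge\frac{\kappa^\alpha}{2^{14}\,m},\qquad
\tau(K)\le\frac{2^{15}\,m\,\ell}{\kappa^{\alpha}}.
$$

This implies every entry of the table, because $N,N'\ge d$, the function $\kappa(t)$ is nonincreasing, and $\kappa^\alpha\ge\kappa^2$. It also removes all factors of $\log d$ and, for every $q>1$, lowers the exponent $2$. For example, when $q=2$, $\beta=1$ and $\kappa<1$, the bound on $\tau(R)$ improves from order $M^4(d\log d)^5\ell/p^2$ to order $M^2d^3\ell/p$.

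The new step is Proposition 3, proved by inserting one explicit test function into (PI). It replaces the three-set inequality, the partition argument and Cheeger's inequality together. Since it bounds the spectral gap directly, the mixing time follows from Cauchy–Schwarz. The other two ingredients, in Sections 2.1 and 2.3, are adapted from earlier work and are proved in full.

## 2. Proof

Set $\delta=(Md)^{-1/\beta}$, so that $\kappa=\min\{1,p(\delta/4)^q\}$.

### 2.1. One sweep controls differences at distance $\delta$

**Lemma 1.** *Let $f$ be bounded and measurable, and put $\sigma(x)=4\int|f(z)-f(x)|\,P(x,dz)$. Then*
$$
|f(x)-f(y)|\le\sigma(x)+\sigma(y)\qquad\text{whenever }|x-y|\le\delta.\tag{1}
$$

*Proof.* As in [1], run one sweep from $x$ and one from $y$, coupling the two updates of each coordinate maximally. As long as all updates have agreed, the two states are within distance $\delta$. By (TV), the next updates then agree with probability at least $1-M\delta^\beta=1-1/d$. So the final states $Z,Z'$ are equal with probability at least $(1-1/d)^d\ge1/4$. Now take expectations in
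$$
|f(x)-f(y)|\,\mathbf 1_{\{Z=Z'\}}\le|f(x)-f(Z)|+|f(y)-f(Z')|.\qquad\square
$$

### 2.2. The test function

Inequality (1) says that the intervals $[f-\sigma,f+\sigma]$ at nearby points intersect. We now pass a Lipschitz function through such a family of intervals.

**Lemma 2.** *Let $a,b:\mathbb R^d\to\mathbb R$ be bounded, with $a(y)\le b(x)$ whenever $|x-y|\le\delta$. Define*
$$
A_t(x)=\sup_{|y-x|\le t}a(y),\qquad g(x)=\frac2\delta\int_{\delta/4}^{3\delta/4}A_t(x)\,dt.\tag{2}
$$
*Then $g$ is Lipschitz, $a\le g\le b$, and $|\nabla g|\le 2(b-a)/\delta$.*

*Proof.* For $0\le t\le\delta$, the nondecreasing function $t\mapsto A_t(x)$ takes values in $[a(x),b(x)]$. Hence $a\le g\le b$.

Let $h=|x-y|\le\delta/4$. For $t\ge\delta/4$, inclusion of balls gives $A_{t-h}(x)\le A_t(y)\le A_{t+h}(x)$. So $g(y)$ lies between the two numbers obtained from $g(x)$ by shifting the interval of integration by $-h$ and by $h$. Each shift exchanges one subinterval of $[0,\delta]$ of length $h$ for another. Therefore
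$$
|g(y)-g(x)|\le \frac{2h}{\delta}\,\big(b(x)-a(x)\big).\qquad\square
$$

For $q=2$ this already gives the key estimate. Taking $a=f-\sigma$ and $b=f+\sigma$, we get $|f-g|\le\sigma$ and $|\nabla g|\le4\sigma/\delta$. So (PI) yields
$$
\|f-\pi(g)\|_2\le\|f-g\|_2+\|g-\pi(g)\|_2\le(1+\kappa^{-1/2})\|\sigma\|_2 .
$$
For general $q$, we first apply a signed power to the endpoints.

**Proposition 3.** *Assume (PI). If bounded measurable functions $f$ and $\sigma\ge0$ satisfy (1), then*
$$
\inf_{c\in\mathbb R}\|f-c\|_1\le2\kappa^{-1}\|\sigma\|_1,\qquad \operatorname{Var}f\le2^8\kappa^{-\alpha}\|\sigma\|_2^2 .
$$

*Proof.* Fix $s\in\{1,2\}$ and let $\varphi(u)=\operatorname{sgn}(u)|u|^{s/q}$. Since $\varphi$ is increasing, (1) shows that for any $c\in\mathbb R$, Lemma 2 applies to
$$
a=\varphi(f-c-\sigma),\qquad b=\varphi(f-c+\sigma).
$$
The function $a$ depends continuously on $c$ in the supremum norm, and by (2) so does $g$. Since $a\le g\le b$, the mean $\pi(g)$ is positive for very negative $c$ and negative for large $c$. Choose $c$ with $\pi(g)=0$, and rename $f-c$ as $f$.

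The bounds $a\le g\le b$ now say that $|f-\varphi^{-1}(g)|\le\sigma$. This gives the first inequality below. The second follows from (PI) and the gradient bound of Lemma 2:
$$
|f|\le|g|^{q/s}+\sigma,\qquad \int|g|^q\,d\pi\le\frac1\kappa\int\Big(\frac{b-a}2\Big)^q d\pi.\tag{3}
$$

*Case $s\le q$.* Here $\varphi'$ is a nonincreasing function of $|u|$. So the increment of $\varphi$ over an interval of length $2\sigma$ is largest when the interval is centred at $0$. Thus $(b-a)/2\le\sigma^{s/q}$, and (3) gives
$$
\|f\|_s\le(\kappa^{-1/s}+1)\|\sigma\|_s\le2\kappa^{-1/s}\|\sigma\|_s .
$$
This proves the first claim for all $q$, and the second for $q\ge2$.

*Case $q<s=2$.* Put $F=|f|+\sigma$. The mean value theorem gives $(b-a)/2\le2\sigma F^{2/q-1}$, and (3) gives $F^2\le2|g|^q+8\sigma^2$. Integrate, using (3), the bounds $2^q\le4$ and $\sigma\le F$, and then Hölder's inequality:
$$
\|F\|_2^2\le\frac{16}\kappa\int\sigma^qF^{2-q}\,d\pi\le\frac{16}\kappa\,\|\sigma\|_2^q\,\|F\|_2^{2-q}.
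$$
Hence $\operatorname{Var}f\le\|F\|_2^2\le(16/\kappa)^{2/q}\|\sigma\|_2^2\le 2^8\kappa^{-\alpha}\|\sigma\|_2^2$. $\square$

Apply Proposition 3 with the function $\sigma$ of Lemma 1. If $f=\mathbf 1_S$ and $\pi(S)\le1/2$, then $\|\sigma\|_1=8\mathcal E_P(\mathbf 1_S)$ and $\|f-c\|_1\ge\pi(S)$ for every $c$. For general bounded $f$, Jensen's inequality gives $\|\sigma\|_2^2\le32\,\mathcal E_P(f)$. Bounded functions are dense in $L^2(\pi)$, so
$$
\Phi(P)\ge\kappa/16,\qquad\lambda(P)\ge2^{-13}\kappa^\alpha.\tag{4}
$$

### 2.3. Random scan

**Lemma 4.** *For all $f\in L^2(\pi)$ and $n\ge1$, we have $\mathcal E_P(f)\le2\max\{1,d/n\}\,\mathcal E_{R^n}(f)$.*

The case $n=1$ is a form of the quantum union bound [9, 10] and is implicit in [8].

*Proof.* Each $P_k$ is a conditional expectation, hence an orthogonal projection. The decomposition $u-P_kv=(u-P_ku)+P_k(u-v)$ is orthogonal, so
$$
\|u-P_kv\|_2^2-\|u-v\|_2^2\le\|u-P_ku\|_2^2=\mathcal E_{P_k}(u).
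$$
Take $v=P_{k+1}\cdots P_df$ and $u=2w$, with $w\in L^2(\pi)$ arbitrary. Summing over $k$ gives
$$
\|2w-Pf\|_2^2-\|2w-f\|_2^2\le4d\,\mathcal E_R(w).
$$
The left side equals $2\mathcal E_P(f)+\|2w-f-Pf\|_2^2-4\|f-w\|_2^2$. Therefore
$$
\mathcal E_P(f)\le2\|f-w\|_2^2+2d\,\mathcal E_R(w).
$$
For $n=1$, take $w=f$. In general, take $w=R^nf$. Since $R$ is self-adjoint and $0\le R\le I$, it suffices to check that
$$
(1-t^n)^2+d\,t^{2n}(1-t)\le\max\{1,d/n\}\,(1-t^n)\qquad(0\le t\le1).
$$
This holds because $nt^n(1-t)\le1-t^n$, so the left side is at most $(1-t^n)\big(1-t^n+\frac dn t^n\big)$. $\square$

### 2.4. Proof of the Theorem

We have $\mathcal E_{\widetilde P}=\mathcal E_P/2$. Together with Lemma 4, this shows that $\mathcal E_K\ge\mathcal E_P/(2m)$ for each kernel $K$ in the Theorem. The bounds on $\Phi(K)$ and $\lambda=\lambda(K)$ now follow from (4).

Each of these kernels satisfies $\|Kf\|_2^2\le\langle f,Kf\rangle$. For $K=R^n$ this holds because $0\le K\le I$. For $K=\widetilde P$, the right side minus the left side is $\frac14(\|f\|_2^2-\|Pf\|_2^2)\ge0$. Hence
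$$
\|Kf\|_2^2\le(1-\lambda)\|f\|_2^2\qquad\text{whenever }\pi(f)=0,
$$
and in particular $\lambda\le1$. Since $\|d\mu/d\pi\|_2\le\sqrt\Omega$, Cauchy–Schwarz gives, for every measurable $S$,
$$
|\mu K^t(S)-\pi(S)|=\Big|\Big\langle\frac{d\mu}{d\pi},\,K^t\big(\mathbf 1_S-\pi(S)\big)\Big\rangle\Big|\le\frac{\sqrt\Omega}{2}\,e^{-\lambda t/2}.
$$
At $t=\lfloor2\ell/\lambda\rfloor$, the right side is at most $\zeta e^{1/2}/2<\zeta$. Thus $\tau(K)\le2\ell/\lambda\le 2^{15}m\ell/\kappa^\alpha$. $\blacksquare$

## 3. Remarks

**Log-Sobolev targets.** It is noted in [1] that (PI) may be replaced by $p'\operatorname{Ent}_\pi(|g|^q)\le\int|\nabla g|^q\,d\pi$. The Theorem covers this case too. Testing on $1+\varepsilon g$ shows that this inequality forces $q\le2$. It then implies (PI) with $p=(p'\log2)/4$ [11, Theorem 2.1].

**The exponent is optimal for $q=2$.** Let $\pi$ be the centred Gaussian on $\mathbb R^2$ with unit variances and correlation $\rho\in(0,1)$. The assumptions hold with $p=1/(1+\rho)$, $\beta=1$ and $M=(1-\rho^2)^{-1/2}$, so $\kappa=(1-\rho)/64$. The function $x_1+x_2$ is an eigenfunction of $R$ with eigenvalue $(1+\rho)/2$. Hence $\lambda(R)\le32\kappa$, and $\kappa\to0$ as $\rho\to1$.

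**Other chains.** The proof of (4) applies to any $\pi$-invariant kernel $K$ and any $\delta>0$ such that $\|K(x,\cdot)-K(y,\cdot)\|_{\rm TV}\le3/4$ whenever $|x-y|\le\delta$. For $q=2$ it gives $\lambda(K)\gtrsim\min\{1,p\delta^2\}$.

Liu and Tong [7, Section 4.1] verify this condition, for every $\delta<h/4$, for random-walk Metropolis with proposal $N(x,h^2I)$. They assume that $\log\pi$ is the sum of an $L_1$-smooth function and an $L_0$-Lipschitz function, and that $h\sqrt d\le\min\{1/(2\sqrt{L_1}),\,1/(16L_0)\}$. They obtain a gap of order at least $\min\{1,p^2h^4\}$. Our argument gives $\min\{1,ph^2\}$, which confirms their conjecture that the $h^4$ scaling is an artifact.

**Sources of the ideas in Section 2.2.** Condition (1) is a fixed-scale analogue of Hajłasz's pointwise gradient [12]. Poincaré and Sobolev inequalities at a fixed scale are studied, for example, in [13]. When $a$ is an indicator, (2) is a cutoff of the distance to a set, which is the test function of Gromov and Milman [14] also used in [1]. Changing exponents by a signed power is a standard device; see Matoušek [15].
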